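\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{An elementary proof of the asymptotic stability\\ of scalar multi-D shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre proved that an integrable perturbation of a uniformly non-characteristic scalar shock converges to a shock, provided that the data lie between the end states or that the equation is the multi-D Burgers equation. We give a short proof, based on Kru\v{z}kov's inequality and on one moment identity. It needs neither kinetic compactness nor dispersion, and it extends the unconditional result from the Burgers flux to general fluxes.
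\end{abstract}

\paragraph{Notations.} We write $\|\cdot\|_1$ for the norm of $L^1(\R^d)$, $B_R$ for the Euclidean ball $\{|x|<R\}$, and $s^+=\max\{s,0\}$. Suprema are essential suprema, and pointwise statements about measurable functions hold almost everywhere. The velocity of a jump between states $k\ne s$ is
$$v(k,s)=\frac{f(s)-f(k)}{s-k}\in\R^d.$$

\section{Introduction}

Consider the Cauchy problem for a scalar conservation law in dimension $d\ge2$,
\begin{equation}\label{eq:scl}
\partial_tu+{\rm div}_xf(u)=0,\qquad u(0,\cdot)=a,
\end{equation}
with a flux $f\in C^1(\R;\R^d)$. Kru\v{z}kov \cite{Kru} showed that each $a\in L^\infty(\R^d)$ gives rise to a unique bounded entropy solution $u(t)=S_ta$, continuous in time with values in $L^1_{\rm loc}$. We use the following classical facts from his theory.
\begin{description}
\item[Max.] The function $\sup u(t)$ is non-increasing, and $\inf u(t)$ is non-decreasing.
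\item[Contr.] One has $\|S_ta-S_tb\|_1\le\|a-b\|_1$. If $a-b$ has compact support, so does $S_ta-S_tb$.
\item[Kru\v{z}kov's inequality.] If $u,\tilde u$ are bounded entropy solutions, and if $\theta\ge0$ is Lipschitz with compact support in $[0,T]\times\R^d$, then
\begin{equation}\label{eq:K}
\Big[\int\theta\,(u-\tilde u)^+dx\Big]_{t=0}^{t=T}\le\int_0^T\!\!\int_{\{u>\tilde u\}}\big((u-\tilde u)\,\partial_t\theta+(f(u)-f(\tilde u))\cdot\nabla\theta\big)\,dx\,dt.
\end{equation}
\end{description}
This form of the inequality is the half-sum of the usual one for $|u-\tilde u|$ and of the equation for $u-\tilde u$. For unbounded data in $L^\infty+L^1$, the symbol $S_t$ denotes the extension of the semi-group by $L^1$-continuity, which is still a contraction.

\bigskip

A {\em shock} between two states $u_+<u_-$ is a non-constant entropy solution with values in $\{u_-,u_+\}$. Its front need not be planar. We work in the frame moving with velocity $v(u_-,u_+)$, so that the flux may be replaced by $f(s)-f(u_+)-(s-u_+)\,v(u_-,u_+)$. We can thus assume throughout that
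\begin{equation}\label{eq:norm}
f(u_-)=f(u_+)=0.
\end{equation}
Then a shock $U$ satisfies $f(U)=0$, and hence is steady.

Serre \cite{Ser} studied the large-time behaviour of perturbations of such a shock, when it is {\em uniformly non-characteristic} (Definition \ref{d:UNC}). Non-characteristicness is meant there to include the strictness of the Oleinik and Lax inequalities, which for these shocks amounts to
\begin{quote}
{\bf (O)} \ $f(s)\ne0$ for $u_+<s<u_-$,\qquad\qquad {\bf (L)} \ $f'(u_\pm)\ne0$.
\end{quote}
We display these two conditions separately, for a reason given in the Remark below. The first statement contains Theorem 1.1 of \cite{Ser}.

\begin{thm}\label{th:upm}
Let $U$ be a uniformly non-characteristic shock, and let $a=U+\phi$ take values in $[u_+,u_-]$, with $\phi\in L^1(\R^d)$. Then there is a steady entropy solution $\hat U:\R^d\to[u_+,u_-]$ such that
$$f(\hat U)=0,\qquad\hat U-U\in L^1(\R^d),\qquad\lim_{t\to+\infty}\|S_ta-\hat U\|_1=0.$$
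Under {\bf (O)}, $\hat U$ is a shock between $u_-$ and $u_+$. If $\phi$ has compact support, so does $\hat U-U$.
\end{thm}

The proof in \cite{Ser} obtains compactness from the kinetic theory of Lions, Perthame \& Tadmor \cite{LPT}, at the price of a non-degeneracy assumption on $f$. It then identifies the $\omega$-limit set by applying LaSalle's principle to the distances to a large family of specially constructed shocks.

We replace this identification by one integration by parts. The front is the zero set of a Lipschitz function $h$ such that $f(s)\cdot\nabla h\le-|f(s)|$ on $[u_+,u_-]$. For compactly supported $\phi$, the moment $\int h\,(u-U)\,dx$ is non-negative, and it decreases at least at the rate $\|f(u)\|_1$. Thus {\em the flux is integrable in space and time}, and every cluster point of the orbit has zero flux. Compactness comes from comparing the solution with its translates.

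\bigskip

The next two statements allow arbitrary values of the data.

\begin{thm}\label{th:over}
Let $U$ be a uniformly non-characteristic shock, and assume {\bf (L)}. If $\phi\in L^\infty(\R^d)$ has compact support, then $u_+\le S_t(U+\phi)\le u_-$ for all sufficiently large $t$.
\end{thm}

\begin{thm}\label{th:all}
Let $U$ be a uniformly non-characteristic shock, and assume {\bf (O)} and {\bf (L)}. For every $\phi\in L^1(\R^d)$ there is a shock $\hat U$ between $u_-$ and $u_+$ such that
$$\hat U-U\in L^1(\R^d),\qquad\lim_{t\to+\infty}\|S_t(U+\phi)-\hat U\|_1=0.$$
If $\phi$ is bounded with compact support, then $\hat U-U$ has compact support.
\end{thm}

Theorems 1.2 and 1.3 of \cite{Ser} are the special case of the multi-D Burgers flux $(s^2,\ldots,s^{d+1})$. Indeed, after the normalization (\ref{eq:norm}) its first component is $(s-u_+)(s-u_-)$, so that {\bf (O)} and {\bf (L)} hold automatically. The proof given there relies on the dispersive estimate of Serre \& Silvestre \cite{SS}. Ours uses no decay estimate. If the overhead $\{u>u_-\}$ survived forever, two nested level sets of $u$ would have to drift apart.

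\bigskip

Several ingredients are borrowed. We keep Serre's overall plan (confinement of the perturbation, compactness, density), as well as his idea that the overhead is transported into the shock. Compactness through translations and contraction is a standard device of the one-dimensional theory, see Osher \& Ralston \cite{OR} and the survey \cite{HB}. Weights that grow away from the shock were used for viscous profiles by Kawashima \& Matsumura \cite{KM}. Our control of level sets is Kru\v{z}kov's domain-of-dependence argument with a Lipschitz surface in place of a cone; related statements are in Pogodaev \cite{Pog} and in the Appendix of \cite{Ser}. We know of no earlier proof of Serre's theorems other than the original one. The more recent works \cite{KO,CCVW} concern planar viscous shocks and their inviscid limit.

\paragraph{Plan of the paper.} The function $h$ is constructed in Section \ref{s:shocks}. Section \ref{s:upm} proves Theorem \ref{th:upm}, and Section \ref{s:over} proves Theorems \ref{th:over} and \ref{th:all}. Both use a direct consequence of (\ref{eq:K}), Proposition \ref{p:level} of the Appendix. Besides the facts listed above, the only result that we quote is the Kolmogorov--Riesz compactness criterion.

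\paragraph{Remark.} Conditions {\bf (O)} and {\bf (L)} are discussed in Paragraph 2.1 of \cite{Ser}, and are used in its Sections 3 and 4 respectively (we refer to the arXiv version). They do not, however, follow from the wording of Definition \ref{d:UNC}, which is the one adopted there. Nothing is lost by making {\bf (O)} explicit in Theorem \ref{th:upm}: we check in Paragraph \ref{ss:O} that whenever it fails, some limits $\hat U$ take a third value.

\section{Non-planar shocks}\label{s:shocks}

Under (\ref{eq:norm}), the directions that satisfy Oleinik's condition form the closed convex cone
$$A=\{\xi\in\R^d\,;\,\xi\cdot f(s)\le0\ \hbox{ for all }s\in[u_+,u_-]\}.$$

\begin{defin}[\cite{Ser}]\label{d:UNC}
Let $U$ be a shock whose front is a Lipschitz graph: in some linear coordinates $(y,r)\in\R^{d-1}\times\R$, one has $U=u_\pm$ where $\pm(r-\psi(y))>0$. Let $\nu$ be the unit normal pointing to the side of $u_+$. The shock is {\em uniformly non-characteristic} if $\nu$ stays in a compact subset of the interior of $A$.
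\end{defin}

The following lemma is all that we need to know about the geometry.

\begin{lemma}\label{l:h}
If $U$ is uniformly non-characteristic, there is a Lipschitz function $h:\R^d\to\R$, vanishing only on the front, such that $U=u_\pm$ where $\pm h>0$, and
\begin{equation}\label{eq:h}
f(s)\cdot\nabla h(x)\le-|f(s)|\qquad\hbox{for a.e. }x\hbox{ and all }s\in[u_+,u_-].
\end{equation}
\end{lemma}

\bepr
The gradient of $h_0=r-\psi(y)$ is $|\nabla h_0|\,\nu$, and $|\nabla h_0|\ge c>0$ because $\partial_rh_0=1$. There is a $\delta>0$ such that $\nu+\delta e\in A$ for all unit vectors $e$. Choosing $e$ along $f(s)$, we find $\nu\cdot f(s)\le-\delta|f(s)|$. Take $h=h_0/(c\delta)$.
\enpr

\bigskip

Inequality (\ref{eq:h}) leaves room for a $1$-Lipschitz modification of $h$. In particular, for every $R>0$,
\begin{equation}\label{eq:hR}
h_R(x):=h(x)-(R-|x|)^+\quad\hbox{satisfies}\quad f(s)\cdot\nabla h_R\le0,\qquad s\in[u_+,u_-].
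\end{equation}

The two states play symmetric roles. The function $-u(t,-x)$ is an entropy solution for the flux $s\mapsto f(-s)$. This transformation replaces $u_\pm$ by $-u_\mp$ and $h(x)$ by $-h(-x)$, and it preserves all our assumptions.

\subsection{Comments on the definitions}\label{ss:O}

This paragraph is not needed for the convergence proofs. Observe that a bounded function $V(x)$ with $f(V)=0$ is a steady entropy solution if and only if
\begin{equation}\label{eq:steady}
f(k)\cdot\nabla\one_{\{V>k\}}\ge0\quad\hbox{in the sense of distributions, for all }k\in\R.
\end{equation}

{\em Fronts are graphs.} Suppose that $f([u_+,u_-])$ spans $\R^d$, as it does under the non-degeneracy assumption of \cite{Ser}. Then the front of any shock $V$, in particular of our limit $\hat U$, is a Lipschitz graph with normals in $A$. We recall Serre's argument. Use a basis $f(k_1),\ldots,f(k_d)$ with $u_+<k_i<u_-$, and set $e=(1,\ldots,1)$. The set $E$ of density points of $\{V=u_-\}$ is neither empty nor $\R^d$, and $E+\R_+^d\subset E$ by (\ref{eq:steady}). Hence $\psi(y)=\sup\{r\,;\,y-re\in E\}$ is finite, and $1$-Lipschitz for the maximum norm. The front is the set of points $y-\psi(y)e$, where $y$ runs over a hyperplane transverse to $e$, and (\ref{eq:steady}) says that $\nu\in A$.

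\medskip

{\em Condition {\bf (O)} is necessary.} Let $U$ be as in Definition \ref{d:UNC}, and suppose that $f(\bar s)=0$ for some $\bar s\in(u_+,u_-)$. For large $R$, the bounded open set $\{h_R<0<h\}$ is not empty. Put $a=\bar s$ on it and $a=U$ elsewhere. For $u_+\le k<u_-$, the set $\{a>k\}$ is either $\{h_R<0\}$ or $\{h<0\}$, so (\ref{eq:steady}) follows from (\ref{eq:h}) and (\ref{eq:hR}). Thus $a$ is steady and takes three values. This situation occurs for non-degenerate fluxes: if $f(s)=s^2(s^2-1)\,(1,s)$ and $u_\pm=\mp1$, then $A=\{\xi_1\ge|\xi_2|\}$, and $U=-{\rm sgn}\,x_1$ satisfies Definition \ref{d:UNC}.

\section{Proof of Theorem \protect\ref{th:upm}}\label{s:upm}

The solution $u(t)=S_ta$ takes values in $[u_+,u_-]$. Until the last step, we suppose that $\phi$ has compact support.

\bigskip

{\em Confinement.} Choose $R>0$ such that $|x|+|h(x)|\le R$ on the support of $\phi$. Where $a>u_+$, either $h<0$ or $\phi\ne0$, and in both cases $h_R\le0$. Since $v(u_+,s)=f(s)/(s-u_+)$, inequality (\ref{eq:hR}) allows us to apply Proposition \ref{p:level} with $k=u_+$, $m=u_-$ and $G=h_R$. It gives $u(t)=u_+$ wherever $h_R>0$, in particular on $\{h>0\}\setminus B_R$. By symmetry, $u(t)=u_-$ on $\{h<0\}\setminus B_R$. Therefore
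\begin{equation}\label{eq:conf}
u(t)=U\quad\hbox{and}\quad f(u(t))=0\qquad\hbox{outside }B_R,\hbox{ for all }t\ge0.
\end{equation}
Fix a smooth, compactly supported function $\zeta(x)\ge0$, equal to $1$ on $B_{R+1}$.

\bigskip

{\em The moment identity.} Test the equation $\partial_t(u-U)+{\rm div}f(u)=0$ against $\zeta h$. By (\ref{eq:conf}) and (\ref{eq:h}),
$$\int h\,(u(T)-U)\,dx-\int h\phi\,dx=\int_0^T\!\!\int f(u)\cdot\nabla h\,dx\,dt\le-\int_0^T\|f(u(t))\|_1\,dt.$$
The first integrand is non-negative, since $u\ge u_+=U$ where $h>0$, and $u\le u_-=U$ where $h<0$. Hence
\begin{equation}\label{eq:flux}
\int_0^\infty\|f(u(t))\|_1\,dt\le\int h\phi\,dx<\infty.
\end{equation}

\bigskip

{\em Compactness.} For $|z|\le1$, apply (\ref{eq:K}) with $\theta=\zeta$ to the solutions $u(t,x)$ and $u(t,x+z)$, in both orders. The right-hand sides vanish, because both fluxes are zero where $\nabla\zeta\ne0$. Thus
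$$\sup_{t\ge0}\int_{B_{R+1}}|u(t,x+z)-u(t,x)|\,dx\le\int\zeta(x)\,|a(x+z)-a(x)|\,dx\ \stackrel{z\to0}\longrightarrow\ 0.$$
By the Kolmogorov--Riesz criterion, a uniformly bounded family with this property is relatively compact in $L^1(B_R)$. In view of (\ref{eq:conf}), there are times $t_n\to+\infty$ and a function $\hat U:\R^d\to[u_+,u_-]$, equal to $U$ outside $B_R$, such that $\epsilon_n:=\|u(t_n)-\hat U\|_1\to0$.

\bigskip

{\em Convergence.} The contraction property gives
\begin{equation}\label{eq:eps}
\|u(t_n+t)-S_t\hat U\|_1\le\epsilon_n,\qquad t\ge0.
\end{equation}
If $C$ is the Lipschitz constant of $f$ on $[u_+,u_-]$, we deduce from (\ref{eq:flux}) that for every $T>0$,
$$\int_0^T\|f(S_t\hat U)\|_1\,dt\le\int_{t_n}^\infty\|f(u(t))\|_1\,dt+CT\epsilon_n\ \stackrel{n\to\infty}\longrightarrow\ 0.$$
So $f(S_t\hat U)=0$, and the conservation law reduces to $\partial_tS_t\hat U=0$. Consequently $S_t\hat U=\hat U$ and $f(\hat U)=0$. Now (\ref{eq:eps}) says precisely that $\|u(t)-\hat U\|_1\to0$.

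\bigskip

{\em Density.} For a general $\phi\in L^1(\R^d)$, set $\phi_n=\phi\,\one_{\{|x|\le n,\,|\phi|\le n\}}$. The datum $U+\phi_n$ takes values in $[u_+,u_-]$, so that $S_t(U+\phi_n)$ has a limit $\hat U_n$ as above. By contraction, $\|\hat U_n-\hat U_p\|_1\le\|\phi_n-\phi_p\|_1$. Hence $\hat U_n$ converges in $U+L^1(\R^d)$ to some $\hat U$. This limit takes values in $[u_+,u_-]$, has zero flux, and is steady by the continuity of $S_t$. Moreover
$$\limsup_{t\to+\infty}\|S_ta-\hat U\|_1\le\|\phi-\phi_n\|_1+\|\hat U_n-\hat U\|_1\ \stackrel{n\to\infty}\longrightarrow\ 0.$$

Finally, under {\bf (O)} the identity $f(\hat U)=0$ means that $\hat U$ takes values in $\{u_-,u_+\}$. It is not constant, since $\hat U-U$ is integrable and each side of the front of $U$ has infinite measure. It is therefore a shock.
\enpr

\section{Absorption of the overhead: proofs of Theorems \protect\ref{th:over} and \protect\ref{th:all}}\label{s:over}

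Let $\phi$ be bounded with compact support, and let $u(t)=S_t(U+\phi)$. Recall that $u(t)-U$ has compact support for each $t$. By symmetry and {\bf Max}, Theorem \ref{th:over} will follow if $u(t)\le u_-$ at some time. Suppose on the contrary that $\sup u(t)>u_-$ for every $t$, and set
$$M=\lim_{t\to+\infty}\sup u(t)\ge u_-,\qquad w=f'(M).$$
The highest level sets of $u$ eventually travel with a velocity close to $w$. The next lemma provides a lower level which cannot keep up with them.

\begin{lemma}\label{l:slow}
There are a level $k<M$ and a Lipschitz function $g:\R^d\to\R$, bounded above on the (possibly empty) set $\{U>k\}$, such that
\begin{equation}\label{eq:slow}
(v(k,s)-w)\cdot\nabla g\le-1\qquad\hbox{for all }s\in(k,M].
\end{equation}
\end{lemma}

\bepr
Suppose first that $v(s_0,M)\ne w$ for some $s_0\in[u_-,M)$. Choose $\xi\in\R^d$ with $(v(s_0,M)-w)\cdot\xi<-1$, and let $k$ be a maximum point over $[u_-,M]$ of
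$$p(s)=(f(s)-sw)\cdot\xi+s.$$
Since $p(M)<p(s_0)$, we have $k<M$. The inequality $p(s)\le p(k)$ is (\ref{eq:slow}) for $g(x)=\xi\cdot x$, and the set $\{U>k\}$ is empty.

In the remaining case, which includes $M=u_-$, we have $f(s)=(s-u_-)w$ on $[u_-,M]$ and $w=f'(u_-)$. By {\bf (L)}, $w\ne0$. Dividing (\ref{eq:h}) by $s-u_-<0$ and letting $s\to u_-$, we get $w\cdot\nabla h\ge|w|$. Take $k=u_+$. For $u_+<s\le u_-$, inequality (\ref{eq:h}) gives $(v(k,s)-w)\cdot\nabla h\le-|w|$. For $u_-\le s\le M$,
$$(v(k,s)-w)\cdot\nabla h=-\frac{u_--u_+}{s-u_+}\,w\cdot\nabla h\le-\kappa|w|,\qquad\kappa:=\frac{u_--u_+}{M-u_+}\in(0,1].$$
Thus $g=h/(\kappa|w|)$ satisfies (\ref{eq:slow}), and it is negative on $\{U>k\}$.
\enpr

\bigskip

Let $L>0$ be a Lipschitz constant of $g$. By continuity, there is an $\eta\in(0,M-k)$ such that
$$(v(k,s)-w)\cdot\nabla g\le-\frac12\quad\hbox{for }k<s\le M+\eta,\qquad|f'-w|\le\frac1{4L}\quad\hbox{on }[M-\eta,M+\eta].$$
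After a shift of the origin of time, we may assume that $u\le M+\eta$. Put $\ell=\max\{u_-,M-\eta\}$. Then $\ell>k$, and $\sup u(t)>\ell$ for all $t$. Moreover $|v(\ell,s)-w|\le1/(4L)$ for $\ell<s\le M+\eta$, since $v(\ell,s)$ is the mean value of $f'$ over $[\ell,s]$.

Because $u(0)-U$ has compact support, there is a constant $C$ such that $g\le C$ on $\{u(0)>k\}$ and $|x|\le C$ on $\{u(0)>\ell\}$. We apply Proposition \ref{p:level} twice, with $m=M+\eta$: to $G=g(x-tw)+t/2-C$ at the level $k$, and to $G=|x-tw|-t/(4L)-C$ at the level $\ell$. This yields
$$g(x-tw)\le C-\frac t2\quad\hbox{on }\{u(t)>k\},\qquad|x-tw|\le C+\frac t{4L}\quad\hbox{on }\{u(t)>\ell\}.$$
The second set has positive measure and is contained in the first. At almost every point of it,
$$g(0)-LC-\frac t4\le g(x-tw)\le C-\frac t2,$$
which is impossible for large $t$. This proves Theorem \ref{th:over}.
\enpr

\bigskip

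We turn to Theorem \ref{th:all}. If $\phi$ is bounded with compact support, Theorem \ref{th:over} provides a time $T$ at which $u(T)$ takes values in $[u_+,u_-]$, and $u(T)-U$ has compact support. Theorem \ref{th:upm}, applied to $u(T)$, gives the convergence to a shock that equals $U$ outside a ball. This covers the truncations $\phi_n$ of any $\phi\in L^1(\R^d)$, and the density step of Section \ref{s:upm} completes the proof.
\enpr

\appendix

\section{An auxiliary statement}

The level set $\{u>k\}$ can only move with the velocities $v(k,s)$, $s>k$, in the following sense.

\begin{prop}\label{p:level}
Let $u\le m$ be a bounded entropy solution and let $k<m$. Let $G$ be a Lipschitz function on $[0,+\infty)\times\R^d$ such that
$$\partial_tG+v(k,s)\cdot\nabla G\le0\qquad\hbox{for a.e. }(t,x)\hbox{ and all }s\in(k,m].$$
If $G(0,\cdot)\le0$ on $\{u(0)>k\}$, then $G(T,\cdot)\le0$ on $\{u(T)>k\}$ for every $T>0$.
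\end{prop}

\bepr
Let $c=\max_{[k,m]}|f'|$ and $N>0$. Apply (\ref{eq:K}) with $\tilde u\equiv k$ and
$$\theta(t,x)=G(t,x)^+\,(N-|x|-ct)^+.$$
Both factors are non-negative and satisfy the differential inequality assumed for $G$, hence so does $\theta$. The integrand on the right of (\ref{eq:K}), namely $(u-k)(\partial_t\theta+v(k,u)\cdot\nabla\theta)$, is thus non-positive. The integral $\int\theta\,(u-k)^+dx$ vanishes at time $0$, and therefore at time $T$. Let $N\to+\infty$.
\enpr

\end{document}
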